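\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\od}{\overline{d}}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}(n,k)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Exact Ore-type thresholds for perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ore $\ell$-degree of a $k$-uniform hypergraph is the minimum, over its non-edges $e$, of the sum of the degrees of the $\ell$-subsets of $e$. For all $k\ge3$ and $1\le \ell\le k-1$ we determine the exact Ore $\ell$-degree threshold for a perfect matching in a large $k$-uniform hypergraph. We also determine, asymptotically, the smaller Ore $\ell$-degree above which parity is the only obstruction to a perfect matching. Our main theorem strengthens the minimum degree theorem of Treglown and Zhao, as well as its recent extension to all $\ell$ by Han, Lu, Wang and Yuan.
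\end{abstract}

\maketitle

\section{Introduction}
Many sufficient conditions for a spanning structure in a graph begin as minimum degree conditions and are later found to need much less. Ore~\cite{ore} showed that in Dirac's theorem it is enough to control the degree sums of non-adjacent vertices. In this paper we prove a result of this kind for perfect matchings in $k$-uniform hypergraphs (\emph{$k$-graphs}, for short).

Throughout, $k\ge3$, $1\le\ell\le k-1$ and $m:=k-\ell$. The \emph{degree} $d_H(S)$ of a set $S$ of vertices in a $k$-graph $H$ is the number of edges containing it, and $\delta_\ell(H)$ is the smallest degree of an $\ell$-set.

Suppose that $k$ divides $n$. There are two standard types of $n$-vertex $k$-graph with large degrees and no perfect matching. For the first, partition the vertex set into non-empty classes $A,B$, and suppose that $g\in\{0,1\}$ satisfies $|A|\not\equiv gn/k \pmod 2$. The $k$-graph whose edges are the $k$-sets $e$ with $|e\cap A|\equiv g\pmod 2$ is a \emph{parity barrier}. Following~\cite{tz2}, we write $\Hext$ for the family of parity barriers and $\delta(n,k,\ell)$ for the largest minimum $\ell$-degree in this family. It equals $(1/2+o(1))\binom{n-\ell}{m}$. The second type is the \emph{space barrier}, which consists of all $k$-sets meeting a fixed set of $n/k-1$ vertices. Its minimum $\ell$-degree is
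$$s(n,k,\ell):=\binom{n-\ell}{m}-\binom{n-\ell-n/k+1}{m}=(\theta+o(1))\binom{n-\ell}{m},\quad\text{where }\ \theta:=1-\Big(1-\frac1k\Big)^{m}.$$

R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} proved that $\delta_{k-1}(H)>\delta(n,k,k-1)$ forces a perfect matching when $n$ is large. Treglown and Zhao~\cite{tz1,tz2} proved the same for every $\ell\ge k/2$, sharpening an asymptotic result of Pikhurko~\cite{pik}. For smaller $\ell$, H\`an, Person and Schacht~\cite{hps} conjectured that the two barriers together give the asymptotic threshold. This was confirmed in 2026, by combining a reduction of Alon et al.~\cite{afh} with work on Feige's conjecture by Fu et al.~\cite{fu} and by Nie and Wei~\cite{nw}. Han, Lu, Wang and Yuan~\cite{hlwy} then proved the exact form conjectured in~\cite{tz3}: for every $\ell$ and large $n$, the condition $\delta_\ell(H)>\max\{\delta(n,k,\ell),s(n,k,\ell)\}$ forces a perfect matching.

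Below the threshold, Keevash, Knox and Mycroft~\cite{kkm} and Han~\cite{han} characterized the $k$-graphs with $\delta_{k-1}(H)\ge n/k$ (asymptotically and exactly, respectively) that have no perfect matching. Han and Treglown~\cite{ht} gave a polynomial-time test for a perfect matching when the relative minimum $\ell$-degree is bounded away from both $1/3$ and the threshold for fractional matchings.

Ore-type conditions over non-edges have been studied for vertex degrees. Balogh, Palmer and Raeisi~\cite{bpr} considered small matchings, and Guo, Kan, Lu and Yuan~\cite{gkly} found the exact threshold for matchings of every size in large $k$-graphs; see also Wei and Xu~\cite{wx}. We consider the corresponding parameter for every $\ell$. For a $k$-set $e$ of vertices put $\sigma_\ell(e):=\sum_{S\in\binom e\ell}d_H(S)$. The \emph{Ore $\ell$-degree} of $H$ and its normalization are
$$\sigma_\ell(H):=\min_{e\notin E(H)}\sigma_\ell(e),\qquad \os(H):=\frac{\sigma_\ell(H)}{\binom k\ell\binom{n-\ell}{m}}.$$
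(If $H$ is complete we take $\os(H)=1$.) Thus $\sigma_\ell(H)\ge\binom k\ell\delta_\ell(H)$, but a bound on $\sigma_\ell(H)$ allows individual $\ell$-sets to have very small degree. Set
$$\rho:=\frac{m(m-1)}{k(k-1)}.$$
We can now state our main theorem.

\begin{thm}\label{main}
Let $k\ge3$, $1\le\ell\le k-1$ and $\gamma>0$. Let $n$ be a sufficiently large multiple of $k$, and let $H$ be a $k$-graph on $n$ vertices such that
\begin{itemize}
\item[(a)] $\sigma_\ell(H)>\binom k\ell s(n,k,\ell)$;
\item[(b)] $\os(H)\ge 1/3+\gamma$;
\item[(c)] $\os(H)\ge\rho+\gamma$ or $\delta_1(H)\ge\gamma n^{k-1}$.
\end{itemize}
Then $H$ has a perfect matching if and only if it is not a subgraph of a member of $\Hext$.
\end{thm}

In particular, parity is the only obstruction once $\os(H)\ge\max\{1/3,\theta,\rho\}+\gamma$. This constant is best possible for all $k$ and $\ell$ (see Section~\ref{barriers}). Each term is needed: for large $k$ the maximum passes from $1/3$ to $\theta$ at $m/k\approx0.405$, and from $\theta$ to $\rho$ at $m/k\approx0.715$.

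Under a minimum degree condition, the second alternative in (c) is automatic, and we obtain the following.

\begin{cor}\label{mindeg}
The conclusion of Theorem~\ref{main} holds if \textup{(a)--(c)} are replaced by $\delta_\ell(H)>s(n,k,\ell)$ and $\delta_\ell(H)\ge(1/3+\gamma)\binom{n-\ell}{m}$.
\end{cor}

A $k$-graph with $\delta_\ell(H)>\delta(n,k,\ell)$ lies in no parity barrier, so Corollary~\ref{mindeg} implies the theorems of~\cite{rrs,tz1,tz2,hlwy} quoted above. Theorem~\ref{main} also gives the exact Ore-type threshold. Let $\sigma(n,k,\ell)$ be the largest Ore $\ell$-degree of a member of $\Hext$.

\begin{thm}\label{exact}
Let $k\ge3$ and $1\le\ell\le k-1$, and let $n$ be a sufficiently large multiple of $k$. Every $k$-graph $H$ on $n$ vertices with $\sigma_\ell(H)>\sigma(n,k,\ell)$ has a perfect matching. Moreover:
\begin{itemize}
\item[(i)] if $\ell<k/2$, then $\sigma(n,k,\ell)=\binom{k-1}{\ell}\binom{n-\ell-1}{m}$;
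\item[(ii)] if $\ell\ge k/2$, then $\sigma(n,k,\ell)=(1/2+o(1))\binom k\ell\binom{n-\ell}{m}$;
\item[(iii)] $\sigma(n,k,k-1)=k(n-k)/2+C$. Here $C=0$ if $k$ is even. If $k$ is odd, then $C=3/2,\,0,\,1/2,\,1$ for $n/k\equiv0,1,2,3\pmod4$, respectively.
\end{itemize}
\end{thm}

The bound is best possible by the definition of $\sigma(n,k,\ell)$. The case $\ell=1$ is due to Guo, Kan, Lu and Yuan~\cite{gkly}; to our knowledge all cases with $\ell\ge2$ are new. Note that the normalized Ore-type and minimum degree thresholds agree asymptotically precisely when $\ell\ge k/2$.

Some questions remain. We have not determined the lower order terms that should replace $\gamma$ in (b) and (c). Also, as with $\delta(n,k,\ell)$ in~\cite{tz2}, we have no closed formula for $\sigma(n,k,\ell)$ when $k/2\le\ell\le k-2$.

\section{Notation and preliminaries}
\subsection{Definitions and notation}
We write $V$ for $V(H)$ and $e(H)$ for $|E(H)|$. A \emph{neighbor} of a vertex $v$ is a $(k-1)$-set that forms an edge with $v$. For an $\ell$-set $S$ put $\od(S):=d_H(S)/\binom{n-\ell}{m}$, and for a $k$-set $e$ let $\os(e)$ be the mean of $\od(S)$ over $S\in\binom e\ell$. A set $X$ \emph{absorbs} a set $W$ disjoint from it if $H[X]$ and $H[X\cup W]$ both have perfect matchings. A matching $M$ absorbs $W$ if $V(M)$ does.

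Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. In a hierarchy such as $a\ll b\ll c$, the constants are positive and each is sufficiently small in terms of those to its right.

We call $H$ \emph{$\eps$-extremal} if some $B\subseteq V$ satisfies $|B|\ge(1-1/k-\eps)n$ and $e(H[B])\le\eps n^k$. Deleting at most $\eta n$ vertices, where $\eta\le\eps/2$, lowers $\os(H)$ by $O(\eta)$. If $H$ is not $\eps$-extremal, then the resulting $k$-graph is not $(\eps/2)$-extremal.

We mostly use the Ore condition in the following form: for any random $k$-set $e$,
\begin{equation}\label{avg}
\E\,\os(e)\ \ge\ \Prob(e\notin E(H))\,\os(H).
\end{equation}
To bound the left-hand side we use double counting. Suppose that $\mathcal F$ is a family of $k$-sets containing a fixed set $I$, and that $S\supseteq I$ is a random $\ell$-set taking each value with probability at most $Kn^{|I|-\ell}$. Then the expected number of members of $\mathcal F$ containing $S$ is $O(K|\mathcal F|n^{|I|-\ell})$.

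\subsection{Three further barriers}\label{barriers}
Two vertices with a common neighbor lie in the same class of any parity barrier containing $H$. We use this to check that the following $k$-graphs, none of which has a perfect matching, are not subgraphs of parity barriers.

First, the space barrier has Ore $\ell$-degree $\binom k\ell s(n,k,\ell)$, and any two of its vertices have a common neighbor. So (a) is exact.

Second, label the vertices by $\Z_3$, using each label $n/3+O(1)$ times, so that the labels have non-zero sum. Take the $k$-sets of sum zero as edges. Then $\delta_\ell(H)=(1/3-o(1))\binom{n-\ell}{m}$. Vertices with the same label have a common neighbor. Further, $k-3$ vertices of label $0$ form an edge with any three other vertices of equal label. So all vertices would lie in one class of a parity barrier containing $H$, which is impossible.

Third, fix vertices $u,v,w$. Take as edges all $k$-sets avoiding $u$ and $v$, and all $k$-sets that contain $w$ and exactly one of $u,v$. No matching covers both $u$ and $v$, and any two vertices have a common neighbor. Every $k$-set has at least $\binom{k-2}{\ell}=\rho\binom k\ell$ subsets $S$ of size $\ell$ that avoid $u$ and $v$, and these have $\od(S)=1-o(1)$. Hence $\os(H)\ge\rho-o(1)$.

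\subsection{Useful results}
We use two results from a recent preprint of Cao, Liu and Zhang. The inequality in the first is due to Fu et al.~\cite{fu}.

\begin{thm}[{\cite[Theorem 2.5]{clz}}]\label{tail}
Let $r\ge1$ and $T\ge r+1$. If $Y_1,\dots,Y_r$ are independent non-negative random variables with $\E Y_i\le1$, then $\Prob(Y_1+\dots+Y_r\ge T)\le1-(1-1/T)^r$. Equality holds if and only if each $Y_i$ equals $T$ with probability $1/T$ and $0$ otherwise.
\end{thm}

\begin{lemma}[{\cite[Lemma 3.2]{clz}}]\label{cover}
Let $0\le x<1/k$ and $\tau>0$, and let $n$ be sufficiently large. If an $n$-vertex $k$-graph $H$ has no matching with more than $xn$ edges, then there is $w:V\to[0,1]$ such that $\sum_{v}w(v)\le(x+\tau)n$ and all but at most $\tau n^k$ edges $e$ satisfy $\sum_{v\in e}w(v)\ge1$.
\end{lemma}

As in~\cite{clz}, compactness turns Theorem~\ref{tail} into a stability statement.

\begin{prop}\label{stab}
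For every $\eps>0$ there is $\alpha>0$ with the following property. If $Y_1,\dots,Y_m$ are independent, identically distributed and non-negative, $\E Y_1\le1$ and $\Prob(\sum Y_i\ge k)\ge\theta-2\alpha$, then $\Prob(Y_1<1)\ge1-1/k-\eps$.
\end{prop}
\begin{proof}
Replacing $Y_i$ by $\min\{Y_i,k\}$, we may assume that the law is supported on $[0,k]$. Take counterexamples with $\alpha\to0$ whose laws converge weakly. The limit law has mean at most $1$. Since $\{\sum y_i\ge k\}$ is closed, it satisfies $\Prob(\sum Y_i\ge k)\ge\theta$. By Theorem~\ref{tail} it gives mass $1-1/k$ to the relatively open set $[0,1)$, a contradiction.
\end{proof}

Finally, we need a weak form of a theorem of Daykin and H\"aggkvist.

\begin{thm}[\cite{dh}; see also \cite{hps}]\label{DH}
Let $N$ be sufficiently large. A $k$-partite $k$-graph with classes of size $N$ in which every vertex has degree at least $(1-1/(2k))N^{k-1}$ has a perfect matching.
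\end{thm}

\section{Proof of Theorems~\ref{main} and~\ref{exact}}
The following two results are proved in Sections~\ref{secnon} and~\ref{secext}, respectively.

\begin{thm}\label{nonext}
For all $\gamma,\eps>0$ there is $\alpha>0$ such that the following holds for every $\nu>0$ and every sufficiently large multiple $n$ of $k$. Suppose that $H$ is a $k$-graph on $n$ vertices which is not $\eps$-extremal, and that
$$\os(H)\ge\max\{1/3+\gamma,\ \theta-\alpha\}\quad\text{and}\quad\delta_1(H)\ge\nu n^{k-1}.$$
Then $H$ has a perfect matching or is a subgraph of a parity barrier.
\end{thm}

\begin{thm}\label{ext}
Suppose that $m\ge2$, that $1/n\ll\eps\ll1/k$ and that $k$ divides $n$. Every $\eps$-extremal $k$-graph $H$ on $n$ vertices with $\sigma_\ell(H)>\binom k\ell s(n,k,\ell)$ has a perfect matching.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $H$ is not a subgraph of a parity barrier; we must find a perfect matching. Choose
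$$1/n\ll\eps_2\ll\eta\ll\eps_1\ll\alpha\ll\eps\ll\gamma,1/k.$$
Suppose that $H$ is $\eps$-extremal. If $m\ge2$ we apply Theorem~\ref{ext}. If $m=1$, then \eqref{avg}, applied to a random $k$-subset of the sparse set $B$, gives $\os(H)\le1/k+O(\eps)$, contrary to (b).

So assume that $H$ is not $\eps$-extremal. By (a), $\os(H)\ge\theta-\alpha$. If $\delta_1(H)\ge\eps_2n^{k-1}$ we apply Theorem~\ref{nonext}. Otherwise there is a vertex $v_0$ of degree less than $\eps_2n^{k-1}$, and (c) gives $\os(H)\ge\rho+\gamma$. Let $A$ be the set of vertices of degree less than $\eps_1n^{k-1}$.

\begin{claim}\label{pairs}
Any two vertices $u,v\in A$ satisfy $d_H(\{u,v\})\ge\eps_1n^{k-2}$.
\end{claim}
\begin{proof}
If not, let $e$ be a uniformly random $k$-set containing $u$ and $v$. It is an edge with probability $O(\eps_1)$. The $\ell$-subsets of $e$ that meet $\{u,v\}$ contribute $O(\eps_1)$ to $\E\,\os(e)$, and the others contribute at most $\rho$. This contradicts \eqref{avg}.
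\end{proof}

Applying Claim~\ref{pairs} to the pairs containing $v_0$ shows that $|A|<\eta n$. If $|A|$ is odd, then some edge meets $A$ in an odd number of vertices, since otherwise $H$ lies in a parity barrier. In that case select one such edge. Pair up the remaining vertices of $A$, and use Claim~\ref{pairs} to cover the pairs greedily by disjoint edges. We obtain a matching $M$ that covers $A$ and has at most $k\eta n$ vertices.

The $k$-graph $H':=H-V(M)$ has $\delta_1(H')\ge\eps_1n^{k-1}/2$ and satisfies the hypotheses of Theorem~\ref{nonext} with $\gamma/2,\eps/2,2\alpha$ in place of $\gamma,\eps,\alpha$. So we are done unless $H'$ lies in a parity barrier, with classes $A'$ and $B'$ say. Suppose that it does. Both classes have size at least $\eps_1n/2$. Indeed, if $|A'|<\eps_1n/2$, then every vertex of $H'$ has a neighbor inside $B'$, so there are edges meeting $A'$ in zero vertices and in one vertex. The same argument applies to $B'$.

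Form a random $k$-set $e$ from $v_0$ and $k-1$ distinct vertices, each chosen by selecting $A'$ or $B'$ with a fair coin and then taking a random unused vertex of that class. Then $e$ is an edge with probability $O(\eps_2/\eps_1^k)$, and the $\ell$-subsets containing $v_0$ contribute $O(\eps_2/\eps_1^k)$ to $\E\,\os(e)$. Each other $\ell$-subset $S$ has $|S\cap A'|$ odd with probability $1/2$, so $\E\,\od(S)\le1/2+O(\eta)$. By \eqref{avg}, $\theta-\alpha\le m/(2k)+O(\eta)$. This is impossible, as $\theta\ge1-e^{-m/k}\ge0.6\,m/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
A complete $k$-graph on $n-1$ vertices together with an isolated vertex is a parity barrier. Its Ore $\ell$-degree is $\binom{k-1}{\ell}\binom{n-\ell-1}{m}$, which normalizes to $m/k-o(1)$. Also $\sigma(n,k,\ell)\ge\binom k\ell\delta(n,k,\ell)$. Hence $\sigma_\ell(H)>\sigma(n,k,\ell)$ implies that $\os(H)\ge\max\{1/2,m/k\}-o(1)$. Since
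$$\max\{1/3,\theta,\rho\}<\max\{1/2,m/k\},$$
Theorem~\ref{main} applies. Adding edges cannot decrease $\sigma_\ell$, so $H$ lies in no parity barrier. Thus $H$ has a perfect matching.

For the remaining assertions, let $H$ be a parity barrier with classes $A,B$. Interchanging the classes if necessary, assume that $|A|\le|B|$.

Suppose that $|A|\ge k$. Choose the class of each vertex of $e$ by a fair coin, conditioned on $e$ being a non-edge. For each $\ell$-subset $S$ the parity of $|S\cap A|$ is uniform, so $\os(H)\le1/2+o(1)$.

Suppose instead that $a:=|A|<k$. If the $k$-subsets of $B$ are non-edges, then $\os(H)=o(1)$. Otherwise a $k$-set $e$ with exactly one vertex in $A$ is a non-edge, and
$$\sigma_\ell(e)=\binom{k-1}{\ell}\left(\binom{n-\ell}{m}-a\binom n{m-1}\right)+\binom{k-1}{\ell-1}(a-1)\binom n{m-1}+O(n^{m-2}).$$
So $\os(H)\le m/k+o(1)$, which completes the proof of (ii). If $\ell<k/2$, then $\binom{k-1}{\ell}>\binom{k-1}{\ell-1}$, so the expression above is largest when $a=1$. This proves (i).

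For (iii), the above shows that both classes may be assumed to have size at least $k$. We now allow either class to be the larger, and write $|A|=n/2+y$. If a non-edge $e$ has $j$ vertices in $A$ and $w:=k-2j$, then
$$\sigma_{k-1}(e)=j(|B|-k+j)+(k-j)(|A|-j)=\frac{k(n-k)}2+\frac{w^2}2+yw.$$
Here $w$ ranges over the integers in $[-k,k]$ congruent to some $c$ modulo $4$, where $c\equiv k\pmod2$. The condition defining a parity barrier becomes $2y\equiv(2-c)n/k+2\pmod4$. We must maximize $\min_w(w^2/2+yw)$.

If $c=0$, the minimum is at most $0$, with equality for $|y|\le2$. If $c=2$, then $y$ is odd and the minimum is at most $2-2|y|\le0$. This settles the case of even $k$. For odd $k$ we may assume that $c=1$, by interchanging $A$ and $B$. The minimum is at most $\min\{1/2+y,\,9/2-3y\}$, with equality for $-3\le y\le5$. For $n/k\equiv0,1,2,3\pmod4$ the best choices are $y=1,\,3/2,\,0,\,1/2$, respectively, and these give the stated values of $C$.
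\end{proof}

\section{Outline of the proof of Theorem~\ref{nonext}}
\subsection{Earlier methods}
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. In~\cite{tz2}, absorbing sets are found by intersecting neighborhoods of density about $1/2$, which we do not have. We use instead the reachability of Lo and Markstr\"om~\cite{lm} and the lattices of Keevash and Mycroft~\cite{km}, combined as in~\cite{han,ht}. This produces a labeling of almost all vertices by an abelian group $G$, such that almost all edges have the same label sum.

The almost perfect matching comes from fractional covers, as in~\cite{afh,clz}. For $\ell=1$, this step, the division into extremal and non-extremal cases, and the separate treatment of vertices of small degree all have counterparts in~\cite{gkly}. Correcting the parity with a single reserved edge goes back to~\cite{rrs,tz1}.

\subsection{The new step}
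The main task is to show that $|G|\le2$. Suppose that $\ell\ge2$ and that every $\ell$-set has relative degree above $1/3$. Then the task is easy, since $\ell$-sets with three different label sums would have almost disjoint neighborhoods. Under an Ore condition we must instead find a single non-edge whose $\ell$-subsets have small degree on average, and the example over $\Z_3$ in Section~\ref{barriers} leaves no room for loss.

When there are at least three labels, a suitable random non-edge works. The hardest case has two labels and $|G|\le5$. There we change the labels of a $k$-set one at a time and follow the argument of a Fourier coefficient. The Gauss--Lucas theorem bounds its increments, and we show that it must enter a half-plane that the Ore condition forbids.

\section{Proof of Theorem~\ref{nonext}}\label{secnon}
Put $\kappa:=\max\{1/3,\ \theta-1/1000\}$. We need three lemmas. The first is used only to prove the second.

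\begin{lemma}\label{group}
Let $G$ be an abelian group with $|G|\ge3$, let $g\in G$, and let $\Gamma\subseteq G$ be a finite set whose differences generate $G$. Let $Z$ be the sum of $m$ independent samples from a probability distribution $p$ on $\Gamma$, and put $Q(y):=\Prob(y+Z=g)$. For $\mathbf a\in\Gamma^k$ define
$$F(\mathbf a):=\binom k\ell^{-1}\sum_{S\in\binom{[k]}{\ell}}Q\Big(\sum_{i\in S}a_i\Big).$$
Then some $\mathbf a\in\Gamma^k$ satisfies $a_1+\dots+a_k\ne g$ and $F(\mathbf a)\le\kappa$.
\end{lemma}

Given a labeling $\phi$ of vertices by an abelian group, we write $\phi(W):=\sum_{v\in W}\phi(v)$. Given also a group element $g$, we call $W$ \emph{balanced} if $k$ divides $|W|$ and $\phi(W)=(|W|/k)g$.

\begin{lemma}\label{absorb}
Let $1/n\ll\xi\ll\zeta\ll\nu,\lambda,1/k$. Suppose that $H$ is a $k$-graph on $n$ vertices with $\delta_1(H)\ge\nu n^{k-1}$ and $\os(H)\ge\kappa+\lambda$. Then there are a set $V_0$ of at most $\zeta n$ vertices, a labeling $\phi:V\setminus V_0\to\Z_2$ and $g\in\Z_2$ such that the following holds. For every set $R$ of at most $k^2$ vertices, $H-R$ has a matching $M$ with $|V(M)|\le\zeta n$ that absorbs, in $H$, every balanced set $W\subseteq V\setminus(V_0\cup V(M))$ with $|W|\le\xi n$.
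\end{lemma}

\begin{lemma}\label{almost}
For every $\eps>0$ there is $\alpha>0$ such that the following holds for every $\eta>0$ and all sufficiently large $n$. If a $k$-graph $H$ on $n$ vertices is not $\eps$-extremal and $\os(H)\ge\theta-\alpha$, then $H$ has a matching covering all but at most $\eta n$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{nonext}]
Choose $\alpha\le1/2000$ so that Lemma~\ref{almost} holds with $\eps/2$ and $2\alpha$. Put $\lambda:=\min\{\gamma,1/2000\}$, so that $\os(H)\ge\kappa+\lambda$. Apply Lemma~\ref{absorb} with $1/n\ll\xi\ll\zeta\ll\nu,\lambda,\alpha,\eps,1/k$.

Each $v\in V_0$ has at least $\nu n^{k-1}/2$ neighbors disjoint from $V_0$. Define $\phi(v)$ so that at least half of the corresponding edges are balanced.

If every edge is balanced but $V$ is not, then $\phi$ is not constant and $H$ lies in a parity barrier. If every edge is balanced and so is $V$, put $R:=\emptyset$. In the remaining case, fix an edge $e_0$ that is not balanced. Choose a matching $M^*$ of balanced edges, one through each vertex of $e_0\cap V_0$, whose other vertices lie outside $V_0\cup e_0$. Put $R:=e_0\cup V(M^*)$.

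Let $M$ be given by Lemma~\ref{absorb}. Greedily cover $V_0\setminus(R\cup V(M))$ by a matching $M_0$ of at most $\zeta n$ edges that avoids $R\cup V(M)$. By Lemma~\ref{almost}, $H-(R\cup V(M\cup M_0))$ has a matching $M_1$ that misses at most $\xi n/2$ of its vertices. Let $W:=V\setminus V(M\cup M_0\cup M_1)$.

If $R=\emptyset$, then $W$ is balanced and avoids $V_0$, so $M$ absorbs it. Otherwise both $W\setminus e_0$ and $W\setminus V(M^*)$ avoid $V_0$, and exactly one of them is balanced. Absorb that set, and add $e_0$ or $M^*$ accordingly. In each case we obtain a perfect matching.
\end{proof}

\subsection{Proof of Lemma~\ref{group}}
For fixed $\ell$, the number $\theta$ increases with $k$, because
$$(k-\ell)\log(1-1/k)=-1+\sum_{i\ge1}\Big(\frac\ell i-\frac1{i+1}\Big)k^{-i}.$$
Evaluating $\theta$ in the smallest cases gives the following lower bounds on $\kappa$.
\begin{equation}\label{table}
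\begin{array}{c|ccccc}
 &\ell=1&\ell=2,\ k\ge4&\ell=2,\ k\ge6&\ell=3,\ k\ge5&\ell=3,\ k\ge6\\ \hline
\kappa>&1/2&0.436&1/2&0.35&0.42
\end{array}
\end{equation}

Call $\mathbf a$ \emph{allowed} if its sum is not $g$. Suppose for a contradiction that $F(\mathbf a)>\kappa$ for every allowed $\mathbf a$. Take any random allowed tuple, and let $Y$ be the sum of $\ell$ of its entries, chosen uniformly at random. Then $\E\,Q(Y)>\kappa$. Since $\sum_yQ(y)=1$, it follows that
\begin{equation}\label{atom}
\Prob(Y=y)>\kappa\quad\text{for some }y\in G.
\end{equation}
Our assumption passes to quotients of $G$: an allowed tuple in a quotient lifts to an allowed tuple in $G$, whose value of $F$ is no larger. So we may assume that $|G|=4$ or that $G=\Z_t$ for an odd prime $t$.

\begin{claim}\label{two}
$|\Gamma|=2$.
\end{claim}
\begin{proof}
Suppose that $|\Gamma|\ge3$. First let $(k,\ell)=(3,2)$. For distinct $a,b,c\in\Gamma$, the sums $a+b$, $a+c$, $b+c$ are distinct, so $F(a,b,c)\le1/3$. Hence any three distinct labels have sum $g$, and so $\Gamma=\{a,b,c\}$. The tuple $(a,a,b)$ is allowed. As $b+c-a\notin\{b,c\}$, we have
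$$F(a,a,b)=\tfrac13\big(2p(c)+p(b+c-a)\big)\le\tfrac13\big(2p(c)+p(a)\big).$$
The mean of the right-hand side over all orderings of $a,b,c$ is $1/3$, a contradiction. From now on assume that $(k,\ell)\ne(3,2)$.

If $G=\Z_3$, then a uniformly random allowed tuple has $Y$ uniform on $G$, contrary to \eqref{atom}.

If $|G|=4$, let $K$ be a subgroup of order $2$. Then $\Gamma$ contains a coset $\{a,b\}$ of $K$ and a further element $c$. Choose the entries independently, equal to $a,b,c$ with probabilities $1/4,1/4,1/2$, and condition on their sum lying outside $g+K$. The conditioning does not alter the law of any $k-1$ entries. So the coset of $Y$ is uniform, and $Y$ is uniform within its coset unless all $\ell$ entries equal $c$. Hence $\Prob(Y=y)\le1/4+2^{-\ell-1}\le\kappa$ for all $y$, by \eqref{table}. This contradicts \eqref{atom}.

Finally let $G=\Z_t$ with $t\ge5$ prime. Fix three labels, and let $N_i(y)$ be the number of $i$-tuples of these labels with sum $y$. The non-zero values of $N_2$ are $3,2,2,1,1$ if the three labels form an arithmetic progression, and $2,2,2,1,1,1$ otherwise. Thus $N_3\le7$ and $N_4\le\sum_yN_2(y)^2\le19$. For a uniformly random allowed tuple of these labels,
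$$\Prob(Y=y)\le\frac{3^{-\ell}N_\ell(y)}{1-3^{-k}N_k(g)}.$$
Since $\max_y3^{-i}N_i(y)$ is non-increasing in $i$, this is at most $1/2$, $27/62$, $21/62$, $19/62$ when $\ell=1$, $\ell=2$, $\ell=3$, $\ell\ge4$, respectively. By \eqref{table} and \eqref{atom} we must have $(k,\ell)=(4,3)$. The bound is then $3N_3(y)/(81-N_4(g))$, which exceeds $1/3$ only if $N_3(y)=7$ and $N_4(g)=19$. In that case, after an affine change, the three labels are $-1,0,1$ and $y=g=0$. But then a triple of sum $0$ has only two allowed extensions, so $\Prob(Y=0)=14/62<1/3$. This contradicts \eqref{atom}.
\end{proof}

We may now assume that $G=\Z_t$, where $t$ is $4$ or an odd prime, and that $\Gamma=\{0,1\}$. Congruences below are modulo $t$. We write $p$ for $p(1)$ and regard $Z$ as an integer-valued binomial variable with parameters $m$ and $p$.

For $0\le j\le k$, let $Y_j$ be the number of ones in a random $\ell$-subset of a tuple with $j$ ones, independent of $Z$. Put $X_j:=Y_j+Z$. Then $j$ is allowed if $j\not\equiv g$, and
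$$F(j)=\E\,Q(Y_j)=\Prob(X_j\equiv g).$$
Interchanging the two labels replaces $j,g,p$ by $k-j,k-g,1-p$; we refer to this as \emph{symmetry}.

\begin{claim}\label{small}
We have $m\ge2$, $t\in\{3,4,5\}$ and $\ell\ge t$.
\end{claim}
\begin{proof}
Suppose that $m=1$. By symmetry assume that $p\ge1/2$. Choose $j\in\{0,1,2\}$ so that neither $j$ nor $j+1$ is congruent to $g$. Since $|X_j-j|\le1$, we get $F(j)\le\Prob(X_j=j-1)=j(1-p)/k\le1/3$, a contradiction. So $m\ge2$.

There are allowed values $j\le1$ and $j'\ge k-1$. If $\ell=1$, a suitable mixture of these makes $Y$ uniform on $\{0,1\}$. If $\ell=2$, the equal mixture gives $\Prob(Y=y)\le1/2$ for all $y$. By \eqref{table} and \eqref{atom}, either $\ell\ge3$, or $\ell=2$ and $k\in\{4,5\}$.

Suppose that $\ell=2$ and $k\in\{4,5\}$. Then $Q(0)+Q(1)+Q(2)\le1$ and
$$F(k)=Q(2),\qquad F(1)=\tfrac mkQ(0)+\tfrac2kQ(1)\le\tfrac35(1-Q(2)).$$
As $\kappa>0.436$, the values $1$ and $k$ cannot both be allowed. By symmetry, neither can $0$ and $k-1$. This leaves two possibilities.
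\begin{itemize}
\item $t=k$ and $g\equiv0$. Then $Q(1)=0$, since $Z\le t-2$. So $F(1)+F(k-1)\le3/5<2\kappa$, although $1$ and $k-1$ are allowed.
\item $k=5$, $t=3$ and $g\equiv1$. Then $2$ and $5$ are allowed, so $Q(2)>\kappa$, and $F(2)=\frac1{10}(3Q(0)+6Q(1)+Q(2))\le\frac35-\frac12Q(2)<\kappa$.
\end{itemize}
Both are contradictions, so $\ell\ge3$.

For $0\le y\le\ell$ we have $\sum_{j=0}^k\Prob(Y_j=y)=(k+1)/(\ell+1)$. Put $u(N):=\lceil N/t\rceil/N$. Taking $j$ uniformly among the allowed values, \eqref{atom} gives
\begin{equation}\label{unif}
\kappa<\frac{u(\ell+1)}{1-u(k+1)}.
\end{equation}
If $t\ge7$, then $u(N)\le1/4$ for all $N\ge4$, which contradicts \eqref{unif}. So $t\le5$.

Suppose finally that $3\le\ell<t$. Then $u(\ell+1)=1/(\ell+1)$, and $u(k+1)\le1/3$ because $k\ge5$ and $t\ge4$. By \eqref{table} and \eqref{unif}, $(k,\ell)=(5,3)$. If five values of $j$ are allowed, then the same count gives $\kappa<3/10$, which is false. So two values are not allowed, and by symmetry one of them is $0$. Then $2$ is allowed, and $Q(1)=0$ since $Z\le2\le t-2$. Hence $F(2)=\frac1{10}(Q(0)+3Q(2))\le3/10$, a contradiction.
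\end{proof}

Put $\omega:=e^{2\pi\mathrm i/t}$.

\begin{claim}\label{halfplane}
If $j$ is allowed, then $\operatorname{Re}\E\,\omega^{X_j-g}>0$.
\end{claim}
\begin{proof}
Call an integer $x$ \emph{central} if $x\equiv g$, \emph{near} if $x\equiv g\pm1$, and \emph{far} otherwise. Let $P_0,P_1,P_2$ be the probabilities that $X_j$ is central, near and far, so $P_0>1/3$. We first show that $P_2\le(t-3)P_1$. This is trivial for $t=3$, so let $t\in\{4,5\}$.

Binomial and hypergeometric laws are log-concave, so the law of $X_j$ is unimodal. Fix a mode. If it is far, move each central integer one step towards the mode. This is an injection into the near integers that does not decrease probabilities. So $P_1\ge P_0>1/3>P_2$. If the mode is not far, move each far integer towards the mode until it first becomes near. Again probabilities do not decrease, and each near integer has at most $t-3$ preimages. In both cases $P_2\le(t-3)P_1$.

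For each $t\in\{3,4,5\}$ it follows that
$$\operatorname{Re}\E\,\omega^{X_j-g}=P_0+P_1\cos\frac{2\pi}t+P_2\cos\frac{4\pi}t\ge P_0-\frac{P_1+P_2}2>0.\qedhere$$
\end{proof}

\begin{claim}\label{steps}
Let $0<\beta<\pi/2$ and $z_j:=\E\,e^{2\mathrm i\beta Y_j}$. Then $z_j\ne0$ for all $j$. The principal arguments $\psi_j$ of $z_{j+1}/z_j$, for $0\le j<k$, sum to $2\beta\ell$ and satisfy
$$0<\psi_j\le2\arctan\Big(\frac\ell k\tan\beta\Big),\qquad 0<2\beta-\psi_j\le2\arctan\Big(\frac mk\tan\beta\Big).$$
\end{claim}
\begin{proof}
Put $q:=e^{2\mathrm i\beta}$, and define $c_i$ by $f(x):=(x+q)^j(x+1)^{k-1-j}=\sum_ic_ix^{k-1-i}$. Then
$$\binom k\ell z_j=c_\ell+c_{\ell-1},\qquad\binom k\ell z_{j+1}=c_\ell+qc_{\ell-1}.$$
By the Gauss--Lucas theorem, the roots of $f^{(m-1)}$ are $-v_1,\dots,-v_\ell$, where every $v_r$ lies on the segment from $1$ to $q$. Hence $c_\ell\ne0$, and the logarithmic derivative of $f^{(m-1)}$ at $0$ gives $mc_{\ell-1}/c_\ell=\sum_r1/v_r$.

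The half-plane $\{v:\operatorname{Re}(e^{-\mathrm i\beta}v)\ge\cos\beta\}$ contains every $v_r$. Its image under $v\mapsto1/v$ is a disc with one boundary point removed, which is convex. So $c_\ell/c_{\ell-1}=(m/\ell)v$ for some $v$ in this half-plane. Put $z:=(m/\ell)e^{-\mathrm i\beta}v+\cos\beta$. Then $z_j$ and $z_{j+1}$ are non-zero, and
$$\frac{z_{j+1}}{z_j}=\frac{z+\mathrm i\sin\beta}{z-\mathrm i\sin\beta},\qquad\operatorname{Re}z\ge\frac k\ell\cos\beta.$$
Thus $\psi_j$ is the angle subtended at $0$ by a vertical segment of length $2\sin\beta$ whose real part is at least $(k/\ell)\cos\beta$. This gives the first pair of inequalities.

Apply the same argument to $j-Y_j$, the number of ones in a random $m$-subset. The corresponding ratio is $q\,\overline{z_{j+1}/z_j}$. Its argument and $\psi_j$ both lie in $(0,2\beta)$, so they sum to $2\beta$. This gives the second pair. Finally, $\sum_j\psi_j-2\beta\ell$ is a multiple of $2\pi$, since $z_k/z_0=q^\ell$. It is continuous in $\beta$ and tends to $0$ as $\beta\to0$, so it vanishes.
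\end{proof}

Take $\beta=\pi/t$, and define
$$\Theta_j:=\frac t{2\pi}\big(m\arg(1-p+p\omega)+\psi_0+\dots+\psi_{j-1}\big).$$
Then $2\pi\Theta_j/t$ is an argument of $\E\,\omega^{X_j}$. Further, $0\le\Theta_0\le m$ and $\Theta_k=\Theta_0+\ell$, and each \emph{step} $\Theta_{j+1}-\Theta_j$ lies in $(0,1)$. By Claim~\ref{halfplane}, if $j$ is allowed then $\Theta_j$ lies in a \emph{window} $(w-t/4,\,w+t/4)$ whose center $w$ is an integer congruent to $g$.

Suppose that every step is at most $t/4$. Consecutive allowed values of $j$ differ by at most $2$, while points of different windows are more than $t/2$ apart. So all allowed $j$ have $\Theta_j$ in the same window. The first allowed value is at most $1$ and the last is at least $k-1$. Hence $\ell=\Theta_k-\Theta_0<t/4+t/2+t/4=t$, contrary to Claim~\ref{small}.

Thus some step exceeds $t/4$, and so $t=3$. Since $4\sqrt3/7<1$, Claim~\ref{steps} forces $\ell>4k/7$, that is, $m<3k/7$. Put $\Delta_j:=\Theta_j-j$. By Claim~\ref{steps},
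\begin{equation}\label{drop}
0<\Delta_j-\Delta_{j+1}\le\frac3\pi\arctan\frac{3\sqrt3}7<\frac58 .
\end{equation}
We also need the bound
\begin{equation}\label{drop3}
\Delta_0-\Delta_3\le3/2.
\end{equation}
To see this, note that $\frac{2\pi}3(\Delta_0-\Delta_3)$ is an argument of $\E\,\omega^{3-Y_3}$, and lies in $(0,5\pi/4)$ by \eqref{drop}. The probabilities that $3-Y_3$ equals $1$ and $2$ are in the ratio $(\ell-1):(m-1)$. So $\E\,\omega^{3-Y_3}$ has non-negative imaginary part, and \eqref{drop3} follows.

Let $J:=\{j:0\le j<k,\ j\equiv g+1\}$, which is non-empty. For $j\in J$, both $j$ and $j+1$ are allowed. So $\Theta_j$ and $\Theta_{j+1}$ lie in a common window, whose center satisfies $w\equiv j-1$. Call $j$ \emph{high} if $w\ge j+2$ and \emph{low} if $w\le j-1$. Then
$$j\text{ high}\ \Rightarrow\ \Delta_j>5/4,\qquad j\text{ low}\ \Rightarrow\ \Delta_{j+1}<-5/4.$$

Let $j$ be the least element of $J$. If $j\le1$, then $\Delta_0\ge0$ and \eqref{drop} give $\Delta_{j+1}\ge-5/4$. If $j=2$, then $g\equiv1$ and $0$ is allowed. So $\Theta_0$ is a non-negative point of a window, whence $\Delta_0>1/4$, and \eqref{drop3} gives $\Delta_3>-5/4$. In both cases $j$ is high.

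Symmetry replaces $\Theta_j$ by $k-\Theta_{k-j}$ and interchanges high and low. So the greatest element of $J$ is low. Therefore some high $j$ is followed by a low $j+3$. But then $\Delta_j-\Delta_{j+4}>5/2$, which contradicts \eqref{drop}. This proves Lemma~\ref{group}.\qed

\subsection{Proof of Lemma~\ref{absorb}}
Choose further constants with
$$1/n\ll\xi\ll\xi_1\ll\beta_2\ll\beta_1,\mu\ll\zeta.$$
A \emph{connector} for distinct vertices $u,v$ is a $(2k-1)$-set $C$, avoiding both, such that $H[C\cup\{u\}]$ and $H[C\cup\{v\}]$ have perfect matchings.

\begin{claim}\label{parts}
There is a partition $V_0,V_1,\dots,V_d$ of $V$ with $|V_0|\le\zeta n$ such that, for each $i\ge1$, $|V_i|\ge\nu\zeta n/4$ and any two vertices of $V_i$ have at least $\beta_1n^{2k-1}$ connectors.
\end{claim}
\begin{proof}
It suffices to find one such part inside an arbitrary set $U$ of at least $\zeta n$ vertices. We use dependent random choice (see~\cite{fs}). Call two vertices \emph{linked} if they have at least $\nu^2n^{k-1}/(32\,k!)$ common neighbors.

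Choose a uniformly random $(k-1)$-subset of $V$, and let $U'$ be the set of vertices of $U$ of which it is a neighbor. Let $b$ be the number of ordered pairs of distinct vertices of $U'$ that are not linked. Then $\E|U'|^2\ge\nu^2|U|^2$ and $\E b\le\nu^2|U|^2/32$. So for some choice we have $|U'|^2-16b\ge\nu^2|U|^2/2$, and hence $|U'|\ge\nu|U|/2$ and $b\le|U'|^2/16$.

Let $U''$ consist of the vertices of $U'$ that are linked to all but at most $|U'|/4$ other vertices of $U'$. Then $|U''|\ge3|U'|/4$. Any two vertices $u,v\in U''$ are both linked to at least $|U'|/2-2$ vertices $w$. Take such a $w$, a common neighbor of $u,w$ and a common neighbor of $v,w$, all disjoint and avoiding $u,v$. Their union is a connector. This gives at least $\beta_1n^{2k-1}$ connectors, so $U''$ is the required part.
\end{proof}

Note that $d\le4/(\nu\zeta)$. For $W\subseteq V':=V\setminus V_0$, let $\mathbf i(W):=(|W\cap V_1|,\dots,|W\cap V_d|)$. Call a vector \emph{robust} if it equals $\mathbf i(e)$ for at least $\mu n^k$ edges $e\subseteq V'$. There is at least one robust vector, and at most $d^k\mu n^k$ edges inside $V'$ have vectors that are not robust.

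Let $L\subseteq\Z^d$ be the lattice generated by the robust vectors, and let $b_i$ be the image of the $i$th unit vector in $\Z^d/L$. Put $\phi(v):=b_i-b_1$ for $v\in V_i$, and $g:=-kb_1$. Let $G$ be the subgroup generated by $\Gamma:=\phi(V')$. Then $0\in\Gamma$, and $g\in G$ because a robust vector exists. A set $W\subseteq V'$ of size divisible by $k$ is balanced if and only if $\mathbf i(W)\in L$.

\begin{claim}\label{index}
$|G|\le2$.
\end{claim}
\begin{proof}
If not, apply Lemma~\ref{group}, with $p$ the distribution of the label of a random vertex of $V'$, to obtain $\mathbf a$. For each $i$ fix a part with label $a_i$, and form $e$ by choosing distinct random vertices from these $k$ parts. The vector $\mathbf i(e)$ is not robust, so $e$ is an edge with probability $O(\mu/(\nu\zeta)^k)$.

Every edge meets $V_0$, or is a balanced subset of $V'$, or has a vector that is not robust. These three types contribute to $\E\,\os(e)$ at most $O(\zeta)$, $F(\mathbf a)+O(1/n)$ and $O(d^k\mu/(\nu\zeta)^k)$, respectively. As $F(\mathbf a)\le\kappa$, this contradicts \eqref{avg}.
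\end{proof}

We may therefore regard $G$ as a subgroup of $\Z_2$.

\begin{claim}\label{many}
There is an integer $r$, bounded in terms of $k,\nu,\zeta$, such that every balanced $W\subseteq V'$ with $|W|\in\{k,2k\}$ is absorbed by at least $\beta_2n^r$ sets of size $r$.
\end{claim}
\begin{proof}
Write $\mathbf i(W)$ as a sum of robust vectors minus a sum of robust vectors. For given $d$ and $k$ there are finitely many possibilities for $\mathbf i(W)$ and for the set of robust vectors. So the number of terms can be bounded in terms of $d$ and $k$.

Choose disjoint matchings $M^+$ and $M^-$ that avoid $W$ and whose edges have the vectors in the two sums. There is a bijection $f:W\cup V(M^-)\to V(M^+)$ that preserves the parts. For each $u\in W\cup V(M^-)$ choose a connector $C_u$ for $u$ and $f(u)$, disjoint from everything chosen so far.

Let $X$ be the union of $V(M^+)$, $V(M^-)$ and the connectors. Then $X$ is covered by $M^-$ and the sets $C_u\cup\{f(u)\}$, while $X\cup W$ is covered by $M^+$ and the sets $C_u\cup\{u\}$. So $X$ absorbs $W$. Add further disjoint edges to reach a size $r$ that does not depend on $W$.

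There are at least $\mu n^k/2$ choices for each edge and at least $\beta_1n^{2k-1}/2$ for each connector. Each $r$-set arises a bounded number of times, and the claim follows.
\end{proof}

Select each $r$-subset of $V$ independently with probability $\xi_1n^{1-r}$. By the Chernoff and Markov inequalities, there is an outcome with the following properties: at most $\xi_1n$ sets are selected; at most $2\xi_1^2n$ pairs of them intersect; and each $W$ as in Claim~\ref{many} is absorbed by at least $\beta_2\xi_1n/2$ of them.

Discard the sets that meet another selected set, that meet $R$, or that span no perfect matching. Each such $W$ is still absorbed by at least $\xi n$ of the remaining sets. Let $M$ be the union of perfect matchings of these sets, so $|V(M)|\le r\xi_1n\le\zeta n$.

Now let $W\subseteq V'\setminus V(M)$ be balanced with $|W|\le\xi n$, and split it into $k$-sets. By Claim~\ref{index}, an even number of these are not balanced, and pairing them up gives balanced $2k$-sets. Absorbing each piece with a different selected set shows that $M$ absorbs $W$.\qed

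\subsection{Proof of Lemma~\ref{almost}}
Let $\alpha$ be given by Proposition~\ref{stab}. We may assume that $\eta<1$. Choose $1/n\ll\tau\ll\xi\ll\eta,\alpha,\eps,1/k$, and suppose that every matching has at most $(1-\eta)n/k$ edges. Let $w$ be given by Lemma~\ref{cover}. Call an edge \emph{light} if its total weight is less than $1$, so that at most $\tau n^k$ edges are light.

Let $U$ consist of $\lceil\xi n\rceil$ vertices of smallest weight, and let $b$ be the largest weight in $U$. The mean of $\max\{w(v)-b,0\}$ over $V$ is at most
$$\frac{1-\eta}k+\tau-b+2\xi<\frac1k-b.$$
In particular $b<1/k$, and
$$y(v):=\frac{\max\{w(v)-b,0\}}{1/k-b}$$
has mean at most $1$. The function $y$ vanishes on $U$, and every edge $e$ that is not light has $\sum_{v\in e}y(v)\ge k$.

Let $Y_1,\dots,Y_m$ be the values of $y$ at independent uniformly random vertices, and let $e$ be a uniformly random $k$-subset of $U$. All edges inside $U$ are light, so $e$ is an edge with probability $O(\tau/\xi^k)$. Moreover,
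$$\E\,\os(e)\le\Prob(Y_1+\dots+Y_m\ge k)+O(\tau/\xi^k).$$
By \eqref{avg}, the probability on the right is at least $\theta-2\alpha$. Proposition~\ref{stab} now shows that $B:=\{v:y(v)<1\}$ has size at least $(1-1/k-\eps)n$. Every edge inside $B$ is light, so $H$ is $\eps$-extremal, a contradiction.\qed

\section{Proof of Theorem~\ref{ext}}\label{secext}
Choose $B_0\subseteq V$ with $|B_0|=\lceil(1-1/k-\eps)n\rceil$ and $e(H[B_0])\le\eps n^k$, and put $A_0:=V\setminus B_0$. Note that $\os(H)\ge\theta-\eps$. For a vertex $v$, let $f(v)$ be the proportion of $(k-1)$-subsets of $B_0\setminus\{v\}$ that are neighbors of $v$.

\begin{claim}\label{missing}
There are $O(\eps n^k)$ non-edges with one or two vertices in $A_0$. For each $v\in V$, there are $O((\eps+f(v))n^{k-1})$ non-edges consisting of $v$, one other vertex of $A_0$ and $k-2$ other vertices of $B_0$.
\end{claim}
\begin{proof}
Given an $\ell$-set $S$, consider the $m$-sets $T$ disjoint from $S$. Let $x(S)$ be the proportion for which $T\subseteq B_0$ and $S\cup T$ is an edge. Let $y(S)$ be the proportion for which $T$ meets $A_0$ and $S\cup T$ is a non-edge. Then
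$$\od(S)=\theta+O(\eps)+x(S)-y(S).$$

First let $e$ be a uniformly random $k$-subset of $B_0$, and let $S$ be a random $\ell$-subset of $e$. Both $\Prob(e\in E(H))$ and $\E\,x(S)$ are $O(\eps)$. So \eqref{avg} gives $\E\,y(S)=O(\eps)$. As $m\ge2$, the first assertion follows.

Next let $e$ consist of $v$ and a uniformly random $(k-1)$-subset of $B_0\setminus\{v\}$. Now $\Prob(e\in E(H))=f(v)$ and $\E\,x(S)=O(\eps+f(v))$. So \eqref{avg} gives $\E\,y(S)=O(\eps+f(v))$. Since $v\in S$ with probability $\ell/k$, the second assertion follows.
\end{proof}

Put $\eps_1:=\eps^{1/3}$, and define
$$A:=\{v:f(v)\ge\eps_1\},\qquad B:=V\setminus A,\qquad A_1:=\{v\in A:f(v)<1-\eps_1\}.$$
Both $\sum_{v\in B_0}f(v)$ and $\sum_{v\in A_0}(1-f(v))$ are $O(\eps n)$. Hence $|A\triangle A_0|$ and $|A_1|$ are $O(\eps_1^2n)$, and so is $|h|$, where $h:=|A|-n/k$. Call a $k$-set \emph{standard} if it has exactly one vertex in $A$. By the definitions and Claim~\ref{missing}:
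\begin{itemize}
\item[(E1)] each vertex outside $A_1$ lies in $O(\eps_1n^{k-1})$ standard non-edges;
\item[(E2)] each vertex of $A_1$ lies in $\Omega(\eps_1n^{k-1})$ standard edges;
\item[(E3)] each vertex of $B$ lies in $O(\eps_1n^{k-1})$ edges of $H[B]$.
\end{itemize}

\begin{claim}\label{balance}
There is a matching $M_1$ with $|h|$ edges such that $|B\setminus V(M_1)|=(k-1)|A\setminus V(M_1)|$.
\end{claim}
\begin{proof}
If $h\ge0$, we need $h$ disjoint edges with exactly two vertices in $A$. By Claim~\ref{missing} there are $\Omega(n^k)$ such edges, so we can choose them greedily.

If $h<0$, we need $|h|$ disjoint edges in $H[B]$. Suppose that there are no such edges. Considering a maximum matching in $H[B]$ and using (E3), we get $e(H[B])=O((|h|-1)\eps_1n^{k-1})$. Let $e$ be a uniformly random non-edge inside $B$, and let $S$ be a random $\ell$-subset of $e$. At least half of the $k$-subsets of $B$ are non-edges, so
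$$\E\,d_{H[B]}(S)=O((|h|-1)\eps_1n^{m-1}).$$
The number of edges that contain $S$ and meet $A$ is at most
$$\binom{n-\ell}{m}-\binom{n-\ell-n/k+|h|}{m}\le s(n,k,\ell)-(|h|-1)\binom{n-\ell-n/k+1}{m-1}.$$
Therefore $\E\,d_H(S)\le s(n,k,\ell)$, which contradicts $\sigma_\ell(H)>\binom k\ell s(n,k,\ell)$.
\end{proof}

By (E2), we can greedily cover $A_1\setminus V(M_1)$ with a matching $M_2$ of $O(\eps_1^2n)$ standard edges that avoids $V(M_1)$. Let $A'\subseteq A$ and $B'\subseteq B$ be the sets of vertices that are still uncovered. Then $|B'|=(k-1)|A'|$ and $|A'|\ge n/(2k)$.

Split $B'$ into $k-1$ sets of size $|A'|$, and consider the $k$-partite subgraph of $H$ whose classes are these sets and $A'$. By (E1) it satisfies the hypothesis of Theorem~\ref{DH}, and so it has a perfect matching. Together with $M_1$ and $M_2$, this is a perfect matching of $H$.\qed

\begin{thebibliography}{99}
\bibitem{afh} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
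\bibitem{bpr} J. Balogh, C. Palmer and G. Raeisi, Matchings in hypergraphs via Ore-degree conditions, arXiv:2603.06415.
\bibitem{clz} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.
\bibitem{dh} D.\,E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.
\bibitem{fs} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.
\bibitem{fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{gkly} M. Guo, T. Kan, H. Lu and F. Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.
\bibitem{hps} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.
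\bibitem{han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.
\bibitem{hlwy} J. Han, H. Lu, B. Wang and F. Yuan, work on exact minimum degree thresholds for perfect matchings (2026), as reported in the introduction to their paper \emph{Perfect matching in $k$-partite $k$-uniform hypergraphs}, arXiv:2609.37290.
\bibitem{ht} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.
\bibitem{kkm} P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015), 265--334.
\bibitem{km} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no. 1098.
\bibitem{lm} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.
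\bibitem{nw} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.
\bibitem{ore} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.
\bibitem{pik} O. Pikhurko, Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree, \emph{Graphs Combin.} 24 (2008), 391--404.
\bibitem{rrs} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.
\bibitem{tz1} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 119 (2012), 1500--1522.
\bibitem{tz2} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, \emph{J. Combin. Theory Ser. A} 120 (2013), 1463--1482.
\bibitem{tz3} A. Treglown and Y. Zhao, A note on perfect matchings in uniform hypergraphs, \emph{Electron. J. Combin.} 23 (2016), P1.16.
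\bibitem{wx} L. Wei and K. Xu, Ore-degree conditions for matchings in uniform hypergraphs, arXiv:2611.09064.
\end{thebibliography}

\end{document}
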